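# Diffraction by the tip determines the whole cone: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Chen, Lu and Xiong proved that the wave diffracted by a strictly convex cone in $\mathbb R^3$, produced by one point source and measured on a small receiver in the reflection shadow, determines the tip and the visible part of the cone. We give a short proof using finite propagation speed, analyticity of solutions of elliptic equations, and positivity of the first Dirichlet eigenfunction. The proof does not need convexity, and it shows that the same data determine the whole cone.

## 1. Introduction

### Setting

Let $M\subset\mathbb S^2$ be a connected open set with nonempty smooth boundary, and let $N=\mathbb S^2\setminus M$. The obstacle is the *smooth cone*
$$C_P(N)=\{P+rz:\ r\ge0,\ z\in N\},$$
with Dirichlet boundary condition. A point source is placed at $Q\notin C_P(N)$. Write
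$$\omega(y)=\frac{y-P}{|y-P|},\qquad O=\omega(Q)\in M .$$

Let $d$ be the distance on $\mathbb S^2$. As in [1, §3.2], which follows [3, 12], the *reflection shadow* consists of the points $y$ for which $\omega(y)$ lies in the open set
$$\Sigma=\{x\in M:\ d(O,z)+d(z,x)>\pi\ \text{ for all } z\in\partial M\}.\tag{1}$$

The wave diffracted by the tip reaches $y$ with direction $\omega(y)$, called the *lens data*, at the *arrival time* $\ell(y)=|Q-P|+|y-P|$. Its amplitude is given by the classical forward theory. Let $\Delta=-\operatorname{div}\nabla$ on $\mathbb S^2$, let $\Delta_M$ be its Dirichlet realization on $M$, and put
$$A=\sqrt{\Delta_M+\tfrac14},\qquad \sigma=\sin(\pi A)\delta_O .$$
The principal frequency-domain diffraction coefficient is given by Smyshlyaev's formula [12, (3.5)]:
$$D_0(y)=\big(e^{-i\pi A}\delta_O\big)(\omega(y)),\qquad\text{so that}\qquad \operatorname{Im}D_0(y)=-\sigma(\omega(y)).\tag{2}$$
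The time-domain coefficient at the arrival time, $d_0(y)$, is the height of the step obtained by inverse Fourier transformation of $k^{-1}D_0(y)$ in the frequency $k$. It is thus a universal nonzero multiple of $D_0(y)$, and [1] normalizes it so that $d_0=D_0$. Correspondingly, in the Cheeger–Taylor formula [5] (see also [7, §2]), the field jumps at time $\ell(y)$ by $-\sigma(\omega(y))/(2|Q-P||y-P|)$.

These formulas are also the starting point of [1]. All we use from them is that **either coefficient determines $\sigma(\omega(y))$**.

### Previous results

The main theorem of Bao, Chen, Lu and Xiong [1, Theorem 1.3] concerns strictly convex cones. This means that $N$ is geodesically convex, lies in an open hemisphere, and has boundary of positive geodesic curvature. The receiver $S$ is a $C^2$ surface patch in the reflection shadow, has nonvanishing Gauss curvature, and is not contained in a hyperboloid. The theorem says that two such cones with the same data $(\omega,D_0)$ on $S$, or the same data $(\ell,d_0)$ on $S$, have the same tip and the same part of the boundary visible from $Q$. The same authors treated planar polygons in [2].

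To my knowledge, the proof in [1] is the only one available. It shows that the reflected wavefront on the sphere at time $\pi$ is a Jordan curve and that $\sigma$ is analytic on one side of it. A Hadamard parametrix shows that $\sigma$ blows up at this curve, so the curve is determined. Rays are then traced back to the visible boundary.

### The new result

**Theorem 1.** *Let $C_{P_1}(N_1)$ and $C_{P_2}(N_2)$ be smooth cones as above, not necessarily convex, and let $Q$ lie outside both. Let $S$ be a $C^2$ surface patch with nonvanishing Gauss curvature that lies in the reflection shadow of both cones. Assume one of the following.*

*(a) The cones have the same data $(\omega,D_0)$ on $S$.*

*(b) The cones have the same data $(\ell,d_0)$ on $S$, and $S$ is not contained in a hyperboloid.*

*Then $P_1=P_2$ and $N_1=N_2$.*

A strictly convex base has connected complement, because gnomonic projection maps it to a compact convex subset of the plane. Equal cones have equal visible parts. So Theorem 1 contains both assertions of [1, Theorem 1.3].

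Theorem 1 also recovers the hidden part of the cone, contrary to the informal statement in [1, §1.2] that only the visible part can be recovered. The reason is that $A$ is nonlocal.

The proof shows that $\sigma$, on any open subset of $\Sigma$, determines the first Dirichlet eigenfunction of $M$ there, and that this eigenfunction determines $M$. This replaces Sections 3–5 and the appendix of [1]. It needs no wavefront geometry, parametrix or pseudodifferential calculus, and uses no lemma of [1].

The mechanism behind Lemma 3 and Step 1 below is the antilocality of square roots of elliptic operators [10, 11]. We reach it through Cauchy data of an elliptic extension, as is done for the fractional Calderón problem [8]. Step 3 is in the spirit of Schiffer's argument in obstacle scattering [6, §5.1]. The elementary argument locating the tip is that of [1].

## 2. Standard facts and notation

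We use three textbook facts. Test functions are real, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing.

**(F1) Eigenfunctions** [4, Ch. I]. The space $L^2(M)$ has an orthonormal basis of real eigenfunctions $\phi_k\in C^\infty(\overline M)$ vanishing on $\partial M$. They satisfy $A\phi_k=\nu_k\phi_k$ with $0<\nu_1<\nu_2\le\nu_3\le\dots\to\infty$, and $\phi_1>0$ in $M$.

**(F2) Finite propagation speed** [13, Ch. 2]. For $f\in C_c^\infty(M)$, the functions $\cos(tA)f$ and $A^{-1}\sin(tA)f$ are smooth solutions of $(\partial_t^2+\Delta+\frac14)u=0$ on $\mathbb R\times M$. They vanish at points whose distance from $\operatorname{supp}f$ exceeds $|t|$.

**(F3) Analyticity** [9, Theorem 8.6.1]. A distribution solving a homogeneous linear elliptic equation with real-analytic coefficients is real-analytic.

For $\nu>0$ put
$$e_\nu(x)=\sum_{k:\ \nu_k=\nu}\phi_k(O)\phi_k(x).$$
Then $(\Delta+\frac14)e_\nu=\nu^2e_\nu$, and $e_\nu=0$ unless $\nu$ is an eigenvalue of $A$.

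The functional $f\mapsto(A^{-2}f)(O)$ is bounded on $L^2(M)$, by interior $H^2$ regularity and Sobolev embedding. Hence $C^2:=\sum_k\nu_k^{-4}\phi_k(O)^2<\infty$. By Cauchy–Schwarz,
$$\sum_\nu \nu^m|\langle e_\nu,g\rangle|\le C\,\|A^{m+2}g\|_{L^2}<\infty\qquad(g\in C_c^\infty(M),\ m\ge0).\tag{3}$$
For a bounded function $h$, the distribution $h(A)\delta_O$ is therefore $\sum_\nu h(\nu)e_\nu$. Explicitly,
$$\langle h(A)\delta_O,g\rangle=(h(A)g)(O)=\sum_\nu h(\nu)\langle e_\nu,g\rangle.\tag{4}$$
By (3), all series below converge as distributions, so they may be differentiated term by term.

## 3. The problem on the sphere

Let $M_1,M_2$ be two domains as above, both containing $O$. Objects belonging to $M_j$ carry the index $j$. On $M_1\cap M_2$ put
$$a_\nu=e^{(1)}_\nu-e^{(2)}_\nu .$$
Sums over $\nu$ now run over the union of the two spectra, which has only finitely many points in each bounded interval.

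The first lemma says that, up to time $\pi$, an observer in $\Sigma_1\cap\Sigma_2$ cannot tell the two domains apart.

**Lemma 2.** *Let $x_0\in\Sigma_1\cap\Sigma_2$. On every sufficiently small open disc $U$ centred at $x_0$,*
$$\sum_\nu\cos(T\nu)\,a_\nu=0\qquad\text{for }0\le T\le\pi.\tag{5}$$

*Proof.* If $z\in N_j$, a shortest arc from $O$ to $z$ meets $\partial M_j$ at some point $z'$. By the triangle inequality and (1),
$$d(O,z)+d(z,x_0)\ge d(O,z')+d(z',x_0)>\pi .$$
Since $N_1\cup N_2$ is compact, for small $\varepsilon>0$ the compact set
$$K=\{z\in\mathbb S^2:\ d(O,z)+d(z,x_0)\le\pi+2\varepsilon\}$$
lies in $M_1\cap M_2$. It contains the open discs $B$ and $U$ of radius $\varepsilon$ centred at $O$ and $x_0$.

Take $f\in C_c^\infty(B)$ and $g\in C_c^\infty(U)$. For $0\le t\le T$ set
$$u(t)=\cos(tA_1)f,\qquad v(t)=A_2^{-1}\sin\big((T-t)A_2\big)g .$$
If $z\in(M_1\cap M_2)\setminus K$, then $d(O,z)>t+\varepsilon$ or $d(z,x_0)>T-t+\varepsilon$. By (F2), $u$ or $v$ then vanishes near $(t,z)$. So the divergence theorem produces no boundary term, and
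$$\frac{d}{dt}\int_{M_1\cap M_2}(u_tv-uv_t)=\int_{M_1\cap M_2}\operatorname{div}(v\nabla u-u\nabla v)=0 .$$
Comparing $t=0$ with $t=T$ gives
$$\langle f,\cos(TA_2)g\rangle=\langle\cos(TA_1)f,g\rangle=\langle f,\cos(TA_1)g\rangle .$$
As $f$ is arbitrary, the smooth functions $\cos(TA_1)g$ and $\cos(TA_2)g$ agree at $O$. By (4), this is (5). ∎

**Lemma 3.** *With $U$ as in Lemma 2, the distribution*
$$F(s,x)=\sum_\nu e^{-|s|\nu}\sin(\pi\nu)\,a_\nu(x)$$
*is a real-analytic function on $\mathbb R\times U$. It is even in $s$ and satisfies*
$$\partial_s^2F=(\Delta+\tfrac14)F,\qquad F(0,\cdot)=\sigma_1-\sigma_2 .$$

*Proof.* Differentiating (5) from the left at $T=\pi$ gives $\sum_\nu\nu\sin(\pi\nu)a_\nu=0$ on $U$. Since $(\partial_s^2-\nu^2)e^{-|s|\nu}=-2\nu\,\delta(s)$, it follows that
$$(\partial_s^2-\Delta-\tfrac14)F=-2\,\delta(s)\sum_\nu\nu\sin(\pi\nu)\,a_\nu=0\qquad\text{on }\mathbb R\times U .$$
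This equation is elliptic, so $F$ is real-analytic by (F3). For $g\in C_c^\infty(U)$, the identity
$$\langle F(s,\cdot),g\rangle=\sum_\nu e^{-|s|\nu}\sin(\pi\nu)\langle a_\nu,g\rangle\tag{6}$$
holds in the sense of distributions in $s$. Both sides are continuous, so it holds for every $s$. It shows that $F$ is even, and at $s=0$ it gives $F(0,\cdot)=\sigma_1-\sigma_2$. ∎

**Remark (pointwise values).** Both lemmas also hold, with the same proofs, for $M_2=\Sigma_2=\mathbb S^2$. In that case $A_2=l+\frac12$ on spherical harmonics of degree $l$. Hence $\cos(\pi A_2)=0$, and $\sin(\pi A_2)=(-1)^l$ is the antipodal map, so $\sigma_2=\delta_{-O}$. Also $-O\notin\Sigma_1$, since $d(O,z)+d(z,-O)=\pi$ for all $z$. The lemmas therefore show that, for any $M$, the distribution $\sigma$ is real-analytic on $\Sigma$ and $e^{-i\pi A}\delta_O=-i\sigma$ there. In particular, the pointwise values in (2) are well defined.

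**Proposition 4.** *If $\sigma_1=\sigma_2$ on a nonempty open subset of $\Sigma_1\cap\Sigma_2$, then $M_1=M_2$.*

*Proof.* Inside that subset choose a disc $U$ as in Lemma 2. Fix $g\in C_c^\infty(U)$ and put $c_\nu=\langle a_\nu,g\rangle$. By (3), $\sum_\nu|c_\nu|<\infty$.

*Step 1: $c_\nu=0$ when $\nu$ is not an integer.* We have $F(0,\cdot)=0$, and hence
$$\partial_s^{2m}F(0,\cdot)=(\Delta+\tfrac14)^mF(0,\cdot)=0\qquad(m\ge0).$$
The odd $s$-derivatives vanish at $s=0$ because $F$ is even. By analyticity, $F\equiv0$. Thus (6) gives
$$\sum_\nu e^{-s\nu}\sin(\pi\nu)\,c_\nu=0\qquad(s\ge0).$$
If some $\sin(\pi\nu)c_\nu$ were nonzero, we could take the least such $\nu$, multiply by $e^{s\nu}$ and let $s\to\infty$ to get a contradiction. So $\sin(\pi\nu)c_\nu=0$ for every $\nu$.

*Step 2: $c_\nu=0$ when $\nu$ is an integer.* By Step 1, equation (5) tested against $g$ becomes
$$\sum_{n=1}^\infty c_n\cos(nT)=0\qquad(0\le T\le\pi).$$
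The functions $\cos(nT)$ are orthogonal on $[0,\pi]$, so every $c_n$ vanishes. Since $g$ was arbitrary, Steps 1 and 2 give
$$e^{(1)}_\nu=e^{(2)}_\nu\quad\text{on }U,\ \text{for every }\nu>0.\tag{7}$$

*Step 3: the first eigenfunction determines the domain.* Let $\mu_j$ be the least eigenvalue of $A_j$. We may assume $\mu_1\le\mu_2$. Put $\psi_j=e^{(j)}_{\mu_1}$. By (F1), $\psi_1>0$ on $M_1$. By (7), $\psi_2$ is not identically zero, which forces $\mu_2=\mu_1$. So each $\psi_j$ is a positive multiple of the first eigenfunction of $M_j$. Extended by zero, it is continuous on $\mathbb S^2$, and
$$M_j=\{\psi_j>0\}.$$

Let $G$ be the connected component of $M_1\cap M_2$ containing $U$. By (7) and (F3), $\psi_1=\psi_2$ on $G$, and hence on $\overline G$. If $z\in\overline G\cap M_1$, then $\psi_2(z)=\psi_1(z)>0$. So $z\in M_1\cap M_2$, and therefore $z\in G$. Thus $G$ is open and closed in the connected set $M_1$, which gives $G=M_1$. In the same way, $G=M_2$. ∎

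## 4. Proof of Theorem 1

*The tips coincide.* Suppose $P_1\ne P_2$, and let $L$ be the line through them. In case (a), the equality $\omega_1(y)=\omega_2(y)$ forces $y\in L$. Hence $S\subset L$, which is impossible for a surface.

In case (b), $|y-P_1|-|y-P_2|$ equals a constant $c$ on $S$, with $|c|\le|P_1-P_2|$. If $|c|=|P_1-P_2|$, then again $S\subset L$. If $c=0$, then $S$ lies in a plane, contradicting the curvature assumption. Otherwise $S$ lies in a hyperboloid with foci $P_1,P_2$, which is excluded.

So $P_1=P_2=:P$, and the two cones share the map $\omega$ and the point $O$.

*The set $\omega(S)$ has nonempty interior.* Let $n$ be a local unit normal field on $S$. The kernel of $d\omega_y$ is spanned by $y-P$. So $\omega|_S$ is a local diffeomorphism at any point where $(y-P)\cdot n(y)\ne0$.

Suppose there is no such point. Differentiating $(y-P)\cdot n(y)=0$ along $w\in T_yS$ gives $(y-P)\cdot dn_y(w)=0$. The Gauss curvature is nonzero, so $dn_y$ maps onto $T_yS$. Thus $y-P$ is orthogonal to both $T_yS$ and $n(y)$, so $y=P$. This is impossible, because $P\notin S$.

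*The bases coincide.* In both cases, equality of the diffraction coefficients gives $\sigma_1=\sigma_2$ on $\omega(S)$, by (2). By hypothesis $\omega(S)\subset\Sigma_1\cap\Sigma_2$. Proposition 4 gives $M_1=M_2$, that is, $N_1=N_2$. ∎
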